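# The exact lower threshold in the Liouville problem for the stationary Navier–Stokes equations

Claude

*Autonomous unpublished manuscript*

We consider the equations
$$-\Delta U+\operatorname{div}(U\otimes U)+\nabla P=0,\qquad \operatorname{div}U=0\qquad\text{in }\mathbb R^3. \tag{1}$$
In Chapter 4 of [J], Jarrín proves that a weak solution in $L^p$ vanishes when $3\le p\le 9/2$, and leaves the range $1\le p<3$ open. We settle this whole range: the Liouville property fails for every $p<3$. We also give a new criterion for $p>9/2$.

Section 1 recalls the problem and earlier work. Section 2 contains the results and their proofs, and Section 3 proves the technical lemmas.

## 1. Introduction

### 1.1. The Liouville problem for weak solutions

As in [J], a *weak solution* is a field $U\in L^2_{loc}(\mathbb R^3)$ that satisfies (1) in the sense of distributions for some $P\in\mathcal D'(\mathbb R^3)$. The *Liouville property holds in $L^p$* if zero is the only weak solution in $L^p(\mathbb R^3)$. We write $Q=P+|U|^2/2$ for the head pressure.

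### 1.2. Known results

**A) Exponents $p\ge3$.** The starting point is the following theorem, whose case $p=9/2$ is due to Galdi [G].

**Theorem** ([J, Section 4.2.1], [CJL]). *The Liouville property holds in $L^p$ for $3\le p\le9/2$. For $9/2<p<6$, every weak solution in $L^p\cap\dot B^{3/p-3/2}_{\infty,\infty}$ is zero.*

The exponent $9/2$ corresponds to $\operatorname{curl}U\in L^{9/5}$. For smooth solutions vanishing at infinity, this vorticity condition has recently been weakened:

- Wu [W] allows $L^{s,\infty}$ with $9/5\le s\le1.87$.
- Lee [Le] allows $o(|x|^{-8/5})$.
- Zhang [Z] allows $L^{15/8,s}$ with $s<\infty$.

If $\nabla U\in L^2$, it also suffices that $\nabla Q\in L^{6/5}$ [Ler] or that $\nabla Q=O(|x|^{-9/4})$ [Le].

**B) Exponents $p<3$.** Here weak solutions may be singular. An isolated singularity is removable if $U\in L^3$ or $U=o(|x|^{-1})$ [KK]. Landau's solutions have size $|x|^{-1}$, but they carry a point force and so do not solve (1). Periodic stationary solutions in $L^2$ were obtained by convex integration in dimensions at least four [Lu], and announced in dimension three in [CL]. I know of no earlier example on $\mathbb R^3$ with $p$ close to $3$, or with an isolated singularity.

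## 2. New results on the Liouville problem

### 2.1. The range $1\le p<3$

**Theorem 1.**

1. *There is a nonzero weak solution $U$ of (1), smooth outside the origin and axisymmetric without swirl, such that for every $\varepsilon>0$*
$$|U(x)|\le C_\varepsilon|x|^{-1-\varepsilon}\quad(|x|\le1),\qquad |U(x)|\le C|x|^{-2}\quad(|x|\ge1).$$
*In particular $U\in L^p(\mathbb R^3)$ for all $3/2<p<3$.*
2. *There is a nonzero weak solution in $L^2(\mathbb R^3)$ with compact support.*

Together with Jarrín's theorem, this gives the exact threshold.

**Corollary.** *For $1\le p\le9/2$, the Liouville property holds in $L^p$ if and only if $p\ge3$.*

Point 1 also shows that both exponents in the removable singularity theorem are sharp.

To construct $U$, we drive two opposite jets by a large pair of forces. We show that the jets persist far beyond the scale of the forces, which then disappear under rescaling. This picture comes from Schneider's formal analysis of the slow loss of momentum in a jet [S].

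The proof adapts several known ideas: Amick's monotone quantity along vorticity level curves [A], the use of a signed vorticity and of the velocity on a symmetry plane [D, LNX], weighted pressure identities [FR], and estimates on well-chosen spheres [AD]. Point 2 is an iteration in the manner of [DS, BV], with $U$ as the building block.

**Notation.** We use cylindrical coordinates $(\rho,\theta,z)$ and $r=|x|$. The cutoff $\chi$ is smooth, even and nonincreasing on $[0,\infty)$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. For a tensor $S$, set
$$\mathcal KS=\Delta^{-1}\mathbb P\operatorname{div}S,\qquad \mathcal PS=\textstyle\sum_{i,j}\mathcal R_i\mathcal R_jS_{ij},$$
where $\mathbb P$ is the Leray projector and the $\mathcal R_i$ are the Riesz transforms. Then $-\Delta\mathcal KS+\operatorname{div}S+\nabla\mathcal PS=0$. The kernel of $\mathcal K$ is homogeneous of degree $-2$. Hence $|S|\le(1+r)^{-s}$ implies
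$$|\mathcal KS|\le C(1+r)^{1-s}\quad(1<s<3),\qquad |\mathcal KS|\le C(1+r)^{-2}\quad(s>3). \tag{2}$$

**Proof of Theorem 1.**

#### A) Approximate solutions

Fix a radial nonincreasing $F_0\in C_c^\infty(B_1)$ with integral $1$. For $b>0$ and $L\ge4$, put
$$F=b\,[F_0(x-Le_3)-F_0(x+Le_3)],\qquad T=\int_z^\infty F\,dz'.$$
Then $T\ge0$, $\int T=2bL$, and $T$ is supported in $\{\rho\le1,\ r\le L+1\}$.

Let $X$ be the space of continuous axisymmetric fields without swirl, with $u_\rho$ even and $u_z$ odd in $z$, and with finite norm $\sup(1+r)^{5/4}|u|$. An *approximate solution* is a field $u\in X$ such that
$$u=\mathcal KS,\qquad S=u\otimes u+T\,e_3\otimes e_3 .$$
It solves the Navier–Stokes equations with force $Fe_3$ and pressure $\pi=\mathcal PS$. Iterating (2) gives $u=O(r^{-2})$. Calderón–Zygmund estimates then give $u,\pi\in H^k$ for all $k$. We set
$$N(s)=\frac1s\int_{B_s}(|u|^2+T),\qquad N^*(s)=\sup_{t\ge s}N(t).$$

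Write $\operatorname{curl}u=\rho\,\Omega\,e_\theta$, $\ \psi=\int_0^\rho u_z(s,z)\,s\,ds=\rho^2\varphi$ and $Q=\pi+|u|^2/2$. We regard $\Omega$ and $\varphi$ as smooth functions of $(y,z)\in\mathbb R^4\times\mathbb R$, with $|y|=\rho$, and denote the Laplacian there by $\Delta_5$. Then
$$u_\rho=-\rho\,\partial_z\varphi,\quad u_z=\rho\,\partial_\rho\varphi+2\varphi,\quad -\Delta_5\varphi=\Omega,\quad -\Delta_5\Omega+u\cdot\nabla\Omega=-\frac{\partial_\rho F}{\rho}, \tag{3}$$
$$\partial_\rho Q=\rho\,\partial_z\Omega-\Omega\,\partial_\rho\psi,\qquad \partial_zQ=-\rho\,\partial_\rho\Omega-\Omega\,(\partial_z\psi+2)+F. \tag{4}$$
Both $\Omega$ and $\varphi$ are odd in $z$ and vanish at infinity, so they are positive for $z>0$ by the maximum principle. On the plane $z=0$, (4) gives $\partial_\rho Q\ge0$. Therefore
$$Q\le0\quad\text{on }\{z=0\}. \tag{5}$$

We need three lemmas, which are proved in Section 3.

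**Lemma 1.** *For each $n$ there are $C_n$ and $\rho_n\ge4$, independent of $L$, with the following properties. If $b\le n$, then $\|u\|_\infty\le C_n$. If moreover $Z\ge L+1$, then $Q\le Q(Ze_3)$ at every point where $z>0$, $\rho>\rho_n$ and $\psi\ge2Z$.*

**Lemma 2.** *For $r=|x|\ge4L$, $k\ge0$ and $\varepsilon>0$,*
$$r^{1+k}|\nabla^ku(x)|\le C_kN^*(r)^{1/2}(1+N^*(r))^{C_k}, \tag{6}$$
$$r^2Q(x)\le C_\varepsilon(1+N^*(r))^{2+\varepsilon}. \tag{7}$$
*The constants are independent of $b$, $L$ and $u$.*

**Lemma 3.** *Let $f\in C_c^\infty(\mathbb R^5)$, $\phi=(-\Delta_5)^{-1}f$, and $J(t)=\int_{\mathbb R^4}(|\partial_z\phi|^2-|\nabla_y\phi|^2)(y,t)\,dy$. If $f\ge0$, then $J\le0$. If $f$ is odd in $z$ and nonnegative for $z>0$, then $J(t)\le\int_{\mathbb R^4}|\partial_z\phi(y,0)|^2dy$ for all $t$.*

Put $L_n=n\rho_n$. We claim that there is an approximate solution $u_n$, with $L=L_n$ and $0<b\le n$, such that
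$$\sup_{s\ge2L_n}(s/L_n)^{1/2}N_n(s)>n. \tag{8}$$
Otherwise, by Lemma 1 and (6), all these approximate solutions are bounded in $X$. The map $(b,u)\mapsto\mathcal KS$ is compact, because it sends bounded sets to equicontinuous sets that are $O(r^{-3/2})$. For $0\le\sigma\le1$, the equation $u=\sigma\mathcal K(u\otimes u)$ has only the zero solution, by the energy identity. The Leray–Schauder degree therefore gives a solution with $b=n$. It has $N(2L_n)\ge n$, so it satisfies (8), a contradiction.

#### B) The main estimate

**Proposition.** *Let $0<\gamma<1$, and let $R_n$ maximize $s^\gamma N_n(s)$ over $s\ge2L_n$. Then $N_n(R_n)$ is bounded.*

The maximum exists because $u_n\in L^2$.

*Proof.* Suppose that $\nu_n=N_n(R_n)^{-1/2}\to0$ along a subsequence, and put $v_n(x)=\nu_nR_nu_n(R_nx)$. In this proof, $S_n,T_n,\pi_n,Q_n,\varphi_n,\Omega_n$ denote the rescaled quantities. We may assume that $\ell_n=L_n/R_n\to\ell$. We have
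$$-\nu_n\Delta v_n+\operatorname{div}S_n+\nabla\pi_n=0,\qquad \int_{B_s}\operatorname{tr}S_n\le s^{1-\gamma}\quad(s\ge2\ell_n), \tag{9}$$
with equality for $s=1$.

If $h$ is supported in $B_K$ with $K\ge1$, then $|\mathcal R_i\mathcal R_jh|\le C(1+r/K)^{-3}\|h(K\cdot)\|_{C^{1/2}}$. Consequently
$$\Big|\int\pi_nh\Big|\le CK^{1-\gamma}\|h(K\cdot)\|_{C^{1/2}}. \tag{10}$$

Along a further subsequence, $v_n\rightharpoonup v$ in $L^2_{loc}$, $\pi_n\to\bar\pi$ in distributions, and
$$S_n\to\bar S,\qquad v_{n,\rho}^2\to\mu_\rho,\qquad v_{n,z}^2\to\mu_z,\qquad T_n\to\mu_T$$
as measures. The limits obey the bounds in (9) and (10). Moreover $\bar S\ne0$, $\mu_T$ is carried by the axis, and
$$\operatorname{div}\bar S+\nabla\bar\pi=0. \tag{11}$$
Put $\bar Q=\bar\pi+(\mu_\rho+\mu_z)/2$. We shall show that $\bar S=0$.

**Step 1. The velocity on the plane.** Let $\eta\in C_c^\infty$ be axisymmetric and even in $z$, with support avoiding $\pm\ell e_3$. For large $n$ the force vanishes on this support. Multiply the vertical equation by $h=\eta^2$ and integrate over $z>0$:
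$$-\int_{z=0}h\pi_n=\int_{z>0}\big(v_{n,z}\,v_n\cdot\nabla h+\pi_n\partial_zh+\nu_nv_{n,z}\Delta h\big)-\nu_n\int_{z=0}v_n\cdot\nabla h .$$
By (5), the left side is at least $\frac12\int_{z=0}\eta^2|v_n|^2$. The volume integral is bounded by (9) and (10), since $1_{z>0}\,\partial_zh$ is Lipschitz. The last term can be absorbed. Thus
$$\int_{z=0}\eta^2|v_n|^2\le C_\eta. \tag{12}$$

**Step 2. Consequences of the sign of the vorticity.** We prove:

- **(a)** $\mu_\rho\le\mu_z$ on $\{z=0\}$.
- **(b)** If $v=0$, then $\mu_\rho\le\mu_z$ on $\{z\ne0\}$, and $\bar S=\mu_\rho(I-e_\theta\otimes e_\theta)$ on $\{\rho>0,\ z\ne0\}$.

The function $2\varphi_n$ is the mean of $v_{n,z}$ over a horizontal disc. Hardy's inequality and (3) therefore show that $\varphi_n$ is bounded in $H^1_{loc}(\mathbb R^5)$. It converges in $L^2_{loc}(\mathbb R^5)$ to a function $\varphi$, which vanishes exactly when $v$ does. For axisymmetric $g\in C_c^\infty$, (3) gives
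$$\iint g\,(v_{n,\rho}^2-v_{n,z}^2)\,\rho\,d\rho\,dz=\iint\Big[g\,(|\partial_z\varphi_n|^2-|\partial_\rho\varphi_n|^2)+\frac{2\partial_\rho g}\rho\varphi_n^2\Big]\rho^3d\rho\,dz. \tag{13}$$
For $\eta\in C_c^\infty(\mathbb R^5;[0,1])$, put $\phi_n=(-\Delta_5)^{-1}(\eta\Omega_n)$. The difference
$$\nabla\phi_n-\eta\nabla\varphi_n=\varphi_n\nabla\eta+\nabla(-\Delta_5)^{-1}\big(2\operatorname{div}(\varphi_n\nabla\eta)-\varphi_n\Delta_5\eta\big) \tag{14}$$
converges strongly in $L^2(\mathbb R^5)$. Its limit is zero if $v=0$.

For (a), take $\eta$ as in Step 1. By comparison, $0\le\phi_n\le\varphi_n$ for $z>0$, so $0\le\partial_z\phi_n\le\partial_z\varphi_n$ on the plane. Near $\operatorname{supp}\eta$, this trace is bounded in $L^2$ by (12). Away from $\operatorname{supp}\eta$ we have $|\nabla\phi_n|\le C(1+r)^{-4}$, because $\eta\Omega_n$ is bounded in $H^{-1}$. Lemma 3 then gives
$$\int_{\mathbb R^5}\chi(z/\delta)\,(|\partial_z\phi_n|^2-|\nabla_y\phi_n|^2)\le C\delta .$$
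By (14), replacing $\nabla\phi_n$ by $\eta\nabla\varphi_n$ creates an error that tends to zero with $\delta$, uniformly in $n$. Apply (13) with $g=\eta^2\chi(z/\delta)$, and let $n\to\infty$ and then $\delta\to0$. We obtain $\int_{\{z=0\}}\eta^2\,d(\mu_\rho-\mu_z)\le0$. This covers the whole plane if $\ell>0$. If $\ell=0$, the origin carries no mass by (9).

For (b), take $\eta$ supported in $\{z>0\}$. After a rotation, Lemma 3 gives $2\|\partial_\xi\phi_n\|_2^2\le\|\nabla\phi_n\|_2^2$ for each unit vector $\xi\in\mathbb R^5$. By (14), any limit measure $D$ of $\nabla\varphi_n\otimes\nabla\varphi_n$ satisfies $2D(\xi,\xi)\le\operatorname{tr}D$ on $\{z>0\}$. The choice $\xi=e_z$ and (13) give $\mu_\rho\le\mu_z$.

Off the axis, the density of $D$ with respect to its trace acts in the two-dimensional meridian plane. Its eigenvalues have sum $1$ and are at most $1/2$, so they are equal. By (3), this proves (b).

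**Step 3. We have $\bar Q\le0$ on $\{\rho>0\}$.** We first work in $O=\{\rho>0,\ z>0\}$.

Suppose that $v\ne0$. Then $\varphi$ is a positive superharmonic function in the half-space. By the mean value inequality, $\varphi_n\ge c>0$ on any given compact subset of $O$, for large $n$. At the corresponding points, the stream function of $u_n$ is at least $2Z$, where $Z=c'R_n/\nu_n$. These points satisfy $\rho>\rho_n$, because $R_n\ge2n\rho_n$. The choice of $R_n$ gives $N_n^*(Z)\le C\nu_n^{\gamma-2}$. Lemma 1 and (7) now yield
$$Q_n\le C\,\nu_n^2R_n^2Z^{-2}\,\nu_n^{(\gamma-2)(2+\varepsilon)}\le C\nu_n^{\,4-(2-\gamma)(2+\varepsilon)}$$
on that compact set. For small $\varepsilon$, the right side tends to zero.

Suppose that $v=0$. By (b), equation (11) reads $\nabla\bar Q=-\mu_\rho e_\rho/\rho$ in $O$. Thus $\bar Q$ and $\mu_\rho$ do not depend on $z$ there. The sublinear growth in (9) forces $\mu_\rho=0$ in $O$. Then $\bar Q=\bar\pi$ is constant in $O$, and this constant is zero by (10).

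In both cases $\bar Q\le0$ in $O$, and by symmetry in its mirror image. To cross the plane, let $0\le h\in C_c^\infty(\{\rho>0\})$ and test (11) with $h\,X_\delta e_3$, where $X_\delta(z)=\int_0^z\chi(t/\delta)\,dt$. Since $X_\delta\to0$ in $C^{1/2}$, (10) gives $\langle\bar\pi+\mu_z,h\chi(z/\delta)\rangle\to0$. Hence, by (a),
$$\langle\bar Q,h\rangle\le\lim_{\delta\to0}\langle\bar Q,h\chi(z/\delta)\rangle=\frac12\int_{\{z=0\}}h\,d(\mu_\rho-\mu_z)\le0 .$$

**Step 4. There is no mass off the axis.** Let $a(\rho)=\frac\rho{1+\rho}(1-\chi(\rho/\delta))$, and test (11) with $\chi(r/K)\,a(\rho)e_\rho$. The function $\rho a$ is Lipschitz uniformly in $\delta$. By (9) and (10), the terms in which $\chi(r/K)$ is differentiated are therefore $O(K^{-\gamma})$, uniformly in $\delta$. Since $a'+a/\rho\ge0$, Step 3 gives
$$\int_{\{\rho>0\}}\chi(r/K)\Big[\Big(\frac a\rho-a'\Big)d\mu_\rho+\Big(\frac a\rho+a'\Big)d\mu_z\Big]\le CK^{-\gamma}.$$
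As $\delta\to0$, both coefficients stay bounded and converge to strictly positive functions on $\{\rho>0\}$. Let $\delta\to0$ and then $K\to\infty$. We obtain $\mu_\rho=\mu_z=0$ off the axis. In particular $v=0$.

**Step 5. There is no mass on the axis.** For $g\in C_c^\infty(\mathbb R)$, test (11) with $\operatorname{curl}\big(\frac12\rho\chi(\rho)g(z)e_\theta\big)$. On the axis, the gradient of this field is $g'\operatorname{diag}(-\frac12,-\frac12,1)$. Thus
$$\int g'\,d\big(\mu_z+\mu_T-\tfrac12\mu_\rho\big)=0 .$$
The measure in parentheses is a constant multiple of $dz$, and so it vanishes by (9). But $\mu_\rho\le\mu_z$ everywhere, by (a) and (b). All three measures therefore vanish, which contradicts $\bar S\ne0$. ∎

#### C) Proof of point 1

Let $R_n$ be a maximizer for $\gamma=1/2$, and put $m_n=N_n(R_n)$. The Proposition and (8) give $\ell_n=L_n/R_n\to0$. Any maximizer for an exponent $\gamma<1/2$ is at most $R_n$, as one sees by multiplying the two maximality inequalities. The Proposition therefore gives
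$$N_n(s)\le C_\gamma(R_n/s)^\gamma\qquad(s\ge2L_n,\ 0<\gamma\le1/2).$$

Set $U_n(x)=R_nu_n(R_nx)$, and rescale $S_n$ and $T_n$ accordingly. For $s\ge2\ell_n$,
$$\int_{B_s}(|U_n|^2+T_n)\le\min\big(C_\gamma s^{1-\gamma},\ m_ns^{1/2}\big). \tag{15}$$
In particular $\|T_n\|_1\to0$. By (6), a subsequence of $U_n$ converges smoothly on compact subsets of $\mathbb R^3\setminus\{0\}$ to a field $U$. By (15), $S_n\to U\otimes U$ in $L^1((1+r)^{-2}dx)$. Hence $U=\mathcal K(U\otimes U)$, and $U$ is a weak solution on all of $\mathbb R^3$.

Taking $\gamma$ small in (6) gives the bound at the origin. Taking $\gamma=1/2$ gives
$$|U|+r|\nabla U|\le Cr^{-5/4}\qquad(r\ge1). \tag{16}$$
The integrable tensor $1_{B_1}U\otimes U$ contributes $O(r^{-2})$ to $U$ at infinity. Iterating (2) therefore gives $U=O(r^{-2})$.

It remains to check that $U\ne0$. From $U_n=\mathcal KS_n$ and (15), we have $\|U_n\|_{L^1(B_1)}\le Cm_n$. By (6), $|U_n|\le Cm_n^{1/2}$ on $B_1\setminus B_{1/4}$. Using (15) with $s=1/4$, we find
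$$\tfrac12m_n\le\int_{B_1\setminus B_{1/4}}|U_n|^2\le Cm_n^{3/2}.$$
Thus $m_n\ge c>0$, and $U\neq0$. ∎

#### D) Proof of point 2

Call $(u,E)$ a *relaxed solution* if the following hold:

- $u\in L^2$ is divergence free and $E\in L^1$ is a symmetric tensor;
- both vanish outside $B_1$;
- $-\Delta u+\operatorname{div}(u\otimes u+E)$ is a gradient.

Put $\Sigma=\int U\otimes U$, where $U$ is the solution of point 1.

**Lemma 4.** *We have $\Sigma=\kappa\,e_3\otimes e_3+\kappa'I$ with $\kappa\ne0$.*

**Lemma 5.** *Let $(u,E)$ be a relaxed solution, let $0\le a\in C_c^\infty(B_1)$, and let $\Sigma'$ be a rotation of $\Sigma$. There are relaxed solutions $(u+w_h,\ E-a\Sigma'+E_h)$ such that, as $h\to0$,*
$$\|E_h\|_1\to0,\qquad\|w_h\|_1\to0,\qquad\|w_h\|_2^2\to\operatorname{tr}\Sigma\int a.$$

Let $A$ be a symmetric matrix. Diagonalizing $A+\operatorname{sign}(\kappa)|A|I$ writes $A$, modulo multiples of $I$, as a combination of three rotations of $\Sigma$ with coefficients in $[0,C|A|]$. Approximating $E$ by step functions and smoothing, we get a finite decomposition
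$$E=\sum_ia_i\Sigma_i+fI+E',\qquad\sum_i\|a_i\|_1\le C\|E\|_1,\qquad\|E'\|_1\le\tfrac14\|E\|_1,$$
with $0\le a_i\in C_c^\infty(B_1)$. The term $fI$ goes into the pressure.

Apply Lemma 5 to each $a_i\Sigma_i$ in turn. The corrections tend weakly to zero in $L^2$, so they can be chosen almost orthogonal. This gives a relaxed solution $(u+w,\tilde E)$ with
$$\|\tilde E\|_1\le\tfrac12\|E\|_1,\qquad\|w\|_2^2\le C\|E\|_1,$$
and with $\|w\|_1$ as small as we wish.

Start from a nonzero divergence-free $u_0\in C_c^\infty(B_1)$ and $E_0=\nabla u_0+\nabla u_0^T-u_0\otimes u_0$. Iterate, keeping the sum of the $L^1$ norms of the corrections below $\|u_0\|_1/2$. The iterates converge in $L^2$ to a nonzero weak solution supported in $\overline{B_1}$. ∎

### 2.2. A criterion for $p>9/2$

I have not been able to decide the Liouville property for $9/2<p\le6$, or in $\dot H^1$, without an extra hypothesis. The following partial result replaces Jarrín's Besov condition, which forces $U\in L^{9/2}$, by a vorticity condition that allows slower decay.

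**Theorem 2.** *Let $U$ be a smooth solution of (1) tending to zero at infinity, and let $3/2<q\le2$. If $\operatorname{curl}U\in L^q$ and $\nabla Q\in L^{2q/(2q-1)}$, then $U=0$. In particular, $U=0$ in each of the following cases:*

1. *$U\in L^p$ and $\operatorname{curl}U\in L^{3p/(2p-2)}$ for some $9/2<p\le5$;*
2. *$\nabla U\in L^2$ and $\nabla Q\in L^{4/3}$.*

In point 1, the vorticity exponent covers $[15/8,27/14)$. The endpoint $p=5$ is the Lebesgue case of Zhang's theorem [Z]. Point 2 raises Lerner's exponent $6/5$ to $4/3$, the scale of Lee's pointwise condition.

The proof uses a cutoff adapted to the operator $\mathcal L=-\Delta+U\cdot\nabla$.

**Lemma 6.** *Let $3/2<q\le2$, and let $U\in W^{1,\infty}\cap L^{3q/(3-q)}$ be divergence free with $\nabla U\in L^q$. For each $R\ge1$ there is $\phi\in L^6$ with $0\le\phi\le1$, $\nabla\phi\in H^1$ and $\phi=1$ on $B_R$, such that $\mathcal L\phi$ is nonnegative, bounded and compactly supported. Moreover $\|\nabla\phi\|_{2q}\le C$, with $C$ independent of $R$.*

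*Proof of Theorem 2.* Put $\omega=\operatorname{curl}U$. By interior regularity and the Biot–Savart law, $U$ satisfies the hypotheses of Lemma 6, and also $\nabla U\in L^2$ and $U\in L^6$. We may take $P=\mathcal P(U\otimes U)$. Then $H=-Q$ belongs to $L^3$, tends to zero at infinity and satisfies $\mathcal LH=|\omega|^2$. Hence $H\ge0$.

With $\phi$ as in Lemma 6,
$$\mathcal L(H\phi)=\phi|\omega|^2+H\mathcal L\phi-2\nabla H\cdot\nabla\phi .$$
Integrate against $\chi(r/K)$. The left side tends to zero as $K\to\infty$, because $H\phi\in L^2$ and $H\phi U\in L^{3/2}$. Since $H\mathcal L\phi\ge0$, we obtain
$$\int_{B_R}|\omega|^2\le2\int\nabla H\cdot\nabla\phi\le C\|\nabla Q\|_{L^{2q/(2q-1)}(\{r>R\})}.$$
Letting $R\to\infty$ gives $\omega=0$, and so $U=0$.

For point 1, note that $\nabla Q$ is the gradient part of $U\times\omega$, and that $\frac1p+\frac1q=1-\frac1{2q}$ when $q=\frac{3p}{2p-2}$. Point 2 is the case $q=2$. ∎

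## 3. Proofs of the technical lemmas

### Proof of Lemma 1

The energy identity gives $\|\nabla u\|_2+\|u\|_6\le Cb$. Stokes estimates in $L^{3/2}$, $L^2$ and $L^6$ then give $\|u\|_{W^{1,\infty}}\le C_nb$. In particular $|\Omega|\le C_nb/\rho$.

On the five-dimensional ball of radius $3$ centred at $(0,L)$, the nonnegative function $\Omega/b$ solves an equation with bounded drift and a fixed source, which is nonnegative and nonzero. Compare it with a small paraboloid on a ball where the source is positive, and then apply the weak Harnack inequality. This gives $\Omega\ge c_nb$ on the closed unit ball $B^*$ with the same centre. Choose $\rho_n\ge4$ so that $\Omega<\min_{B^*}\Omega$ whenever $\rho>\rho_n$.

Let $x$ satisfy $z>0$ and $\rho>\rho_n$, and put $\Lambda=\Omega(x)>0$. It suffices to prove
$$Q(x)+\Lambda(\psi(x)+2z)\le Q(Ze_3)+2\Lambda Z. \tag{17}$$
In this region $\Omega$ is analytic and nonconstant. By Sard's theorem and continuity, we may assume that $\Lambda$ is a regular value of $\Omega$, extended evenly to $\{\rho\in\mathbb R,\ z>0\}$. The level set is then a union of closed curves that avoid $B^*$.

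Follow the curve through $x$ in the direction $\tau=(\partial_z\Omega,-\partial_\rho\Omega)$. By (4), the derivative of $Q+\Lambda(\psi+2z)$ along $\tau$ is $\rho|\tau|^2$. This quantity therefore increases strictly while $\rho>0$, so the closed curve must reach the axis. At the first such point $(0,z_*)$ we have $\partial_\rho\Omega=0$, and hence $\partial_z\Omega<0$.

Write $\Omega_0(s)=\Omega(0,s)$ and $G(s)=2\Lambda s+2\int_s^\infty\Omega_0$. By (4) on the axis, the left side of (17) is at most $G(z_*)$, and the right side equals $G(Z)$.

By the maximum principle, every component of $\{\Omega>\Lambda\}$ meets $B^*$, so this set is connected. By the minimum principle, every component of $\{\Omega<\Lambda,\ z\ge0\}$ is unbounded or meets $\{z=0\}$. Consequently there are no $0<s_1<s_2<s_3$ with
$$\Omega_0(s_2)<\Lambda<\min(\Omega_0(s_1),\Omega_0(s_3)).$$
Indeed, a meridian path in $\{\Omega>\Lambda\}$ from $(0,s_1)$ to $(0,s_3)$ would cut $(0,s_2)$ off from the plane and from infinity.

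Since $\Omega_0(L)>\Lambda$ and $\Omega_0'(z_*)<0$, it follows that $z_*>L$, that $\Omega_0\ge\Lambda$ on $[L,z_*]$, and that $\Omega_0\le\Lambda$ on $[z_*,\infty)$. Thus $z_*$ minimizes $G$ on $[L,\infty)$, which proves (17). ∎

### Proof of Lemma 2

Rescale so that $|x|=1$, and write $N=N^*(1)$ and $M=1+N$. The function $T$ vanishes for $r>1/3$. Let $A'\Subset A''$ be concentric annuli in $\{1/3<r<2\}$ whose boundaries are a distance $d$ apart. On $A'$,
$$\pi=\mathcal P(1_{A''}u\otimes u)+\pi_1,\qquad|\nabla^k\pi_1|\le C_kd^{-3-k}N. \tag{18}$$
The local energy identity, (18) on an intermediate annulus, and the Gagliardo–Nirenberg inequality give
$$\int_{A'}|\nabla u|^2\le Cd^{-C}\Big(N+N^{3/2}+N^{3/4}\|\nabla u\|_{L^2(A'')}^{3/2}\Big)\le\frac12\int_{A''}|\nabla u|^2+Cd^{-C}NM^2 .$$
The usual iteration over nested annuli removes the first term on the right. We then apply interior Stokes estimates, with $u\cdot\nabla u$ successively in $L^{3/2}$, $L^2$ and $L^6$, and then to derivatives. Each step has a polynomial bound. This proves (6) on every compact subannulus, and also gives $|Q|+|\nabla Q|\le CM^C$ there.

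We turn to (7). Use (18) in $L^s$ with $s$ close to $1$, and interpolate with the bound just obtained. This gives $\|Q\|_{L^1(\{1/2<r<1\})}\le C_\varepsilon M^{1+\varepsilon}$.

Outside the support of the force, $-\Delta Q+u\cdot\nabla Q=-|\operatorname{curl}u|^2$. Thus $w=Q^+$ is a subsolution vanishing at infinity, and $m(s)=1+\max_{|x|=s}w$ is nonincreasing.

Fix $1/2\le s<t\le1$. By Caccioppoli's inequality, some sphere $\mathbb S$ with radius in $(s,t)$ satisfies
$$\|w\|_{H^1(\mathbb S)}^2\le C\int_{s<r<t}w^2(1+|u|)\le Cm(s)^{3/2}\Big(\int_{s<r<t}w\Big)^{1/2}M^{1/2}\le Cm(s)^{3/2}M^{1+\varepsilon}.$$
On a two-dimensional sphere, $W^{1,2+\delta}\subset L^\infty$ for every $\delta>0$. Interpolating between $H^1(\mathbb S)$ and the polynomial Lipschitz bound, with $\delta$ small, we get
$$m(t)\le C_{\varepsilon,s,t}\,M^{1/2+\varepsilon}\,m(s)^{3/4}.$$
Start from $m(1/2)\le CM^C$ and iterate $j$ times. The result is $m(1)\le C_{\varepsilon,j}M^{2+4\varepsilon+C(3/4)^j}$. Since $\varepsilon$ and $j$ are arbitrary, (7) follows. ∎

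### Proof of Lemma 3

Let $P_t=e^{-t|D_y|}$ be the Poisson semigroup on $\mathbb R^4$, and let $f_s=f(\cdot,s)$. Set
$$f^+=\frac12\int_t^\infty P_{s-t}f_s\,ds,\qquad f^-=\frac12\int_{-\infty}^tP_{t-s}f_s\,ds .$$
The Fourier transform in $y$ gives $|D_y|\phi=f^++f^-$ and $\partial_z\phi=f^+-f^-$ at height $t$. Hence
$$J(t)=-4\langle f^+,f^-\rangle=-\iint_{s<t<s'}\langle P_{s'-s}f_s,f_{s'}\rangle\,ds\,ds' .$$
The Poisson kernel is positive, which proves the first assertion.

In the odd case, the pairs with $s<0<s'$ contribute nonnegatively and all other pairs contribute nonpositively. Thus $J(t)\le J(0)$. Finally, $\nabla_y\phi=0$ on $\{z=0\}$. ∎

### Proof of Lemma 4

The form of $\Sigma$ follows from axisymmetry. Suppose that $\kappa=0$. The kernel $k$ of $\mathcal K$ annihilates $I$, so
$$U(x)=\int\big(k(x-x')-k(x)\big)(U\otimes U)(x')\,dx'=O(r^{-3}\log r)\qquad(r\to\infty). \tag{19}$$

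The function $\Omega$ associated with $U$ is nonnegative for $z>0$, and solves $-\Delta_5\Omega+U\cdot\nabla\Omega=0$ outside the origin. It is not identically zero. Otherwise $\operatorname{curl}U$ would be an $H^{-1}$ distribution supported at a point, hence zero, and $U$ would vanish. By the strong maximum principle and Hopf's lemma, $\Omega\ge cz$ on any fixed upper hemisphere.

For $h=zr^{-11/2}$ and $z>0$, we have $\Delta_5h=\frac{11}4zr^{-15/2}$. Since $U_z=0$ on the plane, (16) gives $|U\cdot\nabla h|\le Czr^{-31/4}$. So $h$ is a subsolution for large $r$, and $\Omega\ge ch$ there.

By Stokes' theorem, the circulation of $U$ around the meridian square $[s,2s]^2$ has size at least $cs^{-3/2}$ for large $s$. This contradicts (19). ∎

### Proof of Lemma 5

After rotating $U$, we may assume that $\Sigma'=\Sigma$. Divide space into cubes $I_j$ of side $h$ and centre $x_j$, and put $s_j=\int_{I_j}a\le Ch^3$. For $s_j>0$, define
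$$W_j(x)=s_j^{-1}U\big((x-x_j)/s_j\big).$$
Then $W_j=\mathcal K(W_j\otimes W_j)$, $\ \int W_j\otimes W_j=s_j\Sigma$, and $|W_j|\le Ch^3|x-x_j|^{-2}$. Set
$$G=\sum_jW_j\otimes W_j-a\Sigma,\qquad w=\mathcal KG=\sum_jW_j-\mathcal K(a\Sigma).$$

We have $\sum_j\int_{I_j^c}|W_j|^2\le Ch^2$. Thus $G$ is bounded in $L^1$ and tends to zero weakly as a measure. Outside any neighbourhood of $\operatorname{supp}a$, it tends to zero in $L^1\cap L^2$. It follows that $w\to0$ in $L^1(B_1)$. It also follows that $w$, $\nabla w$ and $\mathcal PG$ tend to zero in $L^2_{loc}$ away from $\operatorname{supp}a$.

Let $w^c=\sum_j1_{I_j}W_j$. The pointwise bound on $W_j$ gives $\|w^c\|_1\le Ch$ and $\|w-w^c\|_\infty\le C$. Hence $w-w^c\to0$ in $L^2(B_1)$. Since the cubes are disjoint,
$$w\otimes w-\sum_jW_j\otimes W_j\to0\quad\text{in }L^1(B_1). \tag{20}$$

We now localize. Take $\zeta\in C_c^\infty(B_1)$ equal to $1$ near $\operatorname{supp}a$. Bogovskii's operator gives $\beta\to0$ in $H^1_0(B_1)$ with $\operatorname{div}\beta=w\cdot\nabla\zeta$. The field $w_h=\zeta w-\beta$ is divergence free, and its $L^1$ and $L^2$ norms have the required limits.

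The symmetric tensor $\sigma=-\nabla w-\nabla w^T+G+(\mathcal PG)I$ is divergence free. Therefore $\operatorname{div}(\zeta\sigma)=\sigma\nabla\zeta$ is orthogonal to rigid motions and tends to zero in $L^2$. By Korn's inequality on $B_1$ and duality, it equals $\operatorname{div}\Xi$ in $\mathbb R^3$, where $\Xi$ is symmetric, vanishes outside $B_1$ and tends to zero in $L^2$.

By (20), the divergence-free tensor $\zeta\sigma-\Xi$ equals
$$-\nabla w_h-\nabla w_h^T+w_h\otimes w_h-a\Sigma+\zeta(\mathcal PG)I$$
up to a symmetric error that is supported in $\overline{B_1}$ and tends to zero in $L^1$. Finally, $u\otimes w_h\to0$ in $L^1$, because $w_h$ is bounded in $L^2$ and tends to zero in $L^1$. Adding the equation for $(u,E)$ completes the proof. ∎

### Proof of Lemma 6

Let $\eta=\chi(r/R)$ and $g=(\mathcal L\eta)^+$. Hölder's inequality gives $\|g\|_s\le CR^{3/s-3/q}$ for $s=1,2$.

We construct $\phi$ by Lewy–Stampacchia penalization. Let $\vartheta:\mathbb R\to[0,1]$ be continuous, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. For $k>2R$, the Lax–Milgram and Schauder theorems give $\phi_k\in H^1_0(B_k)$ with
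$$\mathcal L\phi_k=g\,\vartheta(k(\phi_k-\eta)).$$
Testing with $(\eta-\phi_k)^+$ and with $(\phi_k-1-1/k)^+$ shows that $\eta\le\phi_k\le1+1/k$. Testing with $\phi_k$ bounds its gradient. A weak limit $\phi\in L^6$ therefore satisfies
$$\eta\le\phi\le1,\qquad0\le\mathcal L\phi\le g,\qquad\|\nabla\phi\|_2^2\le\|g\|_1 .$$
Since $U$ is bounded, $\Delta\phi\in L^2$, and so $\xi=\nabla\phi\in H^1$.

For the gradient bound we use the integral Bernstein method. Put $\delta^2=R^{-3/q}$, $\ w=(\delta^2+|\xi|^2)^{q-2}$, and
$$A=\int w|\nabla\xi|^2,\qquad B=\int w|\xi|^4 .$$
Both integrals are finite. Integration by parts gives
$$B=-\int\phi\,\operatorname{div}(w|\xi|^2\xi)\le CA^{1/2}B^{1/2},$$
so $B\le CA$.

The map $\xi\mapsto w\xi$ is the gradient of a function whose Hessian lies between $(2q-3)wI$ and $wI$. Multiply $\mathcal L\phi$ by $-\operatorname{div}(w\xi)$ and integrate. Because $\operatorname{div}U=0$, the drift leaves only a term containing $\nabla U$:
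$$(2q-3)A\le\int w|\xi|^2|\nabla U|+C\int g\,w|\nabla\xi| .$$
Now $w|\xi|^2\le(w|\xi|^4)^{1-1/q}$, and $\int wg^2\le\delta^{2q-4}\|g\|_2^2\le C$. Hence $B\le CB^{1-1/q}+C$, so $B\le C$. Separating the sets $\{|\xi|\le\delta\}$ and $\{|\xi|>\delta\}$, we conclude that
$$\int|\xi|^{2q}\le\delta^{2q-2}\|g\|_1+CB\le C.\qquad∎$$

## References

- [A] C. J. Amick, *On Leray's problem of steady Navier–Stokes flow past a body in the plane*, Acta Math. 161 (1988).
- [AD] D. Albritton, H. Dong, *Regularity properties of passive scalars with rough divergence-free drifts*, arXiv:2107.12511.
- [BV] T. Buckmaster, V. Vicol, *Nonuniqueness of weak solutions to the Navier–Stokes equation*, Ann. of Math. 189 (2019).
- [CJL] D. Chamorro, O. Jarrín, P.-G. Lemarié-Rieusset, *Some Liouville theorems for stationary Navier–Stokes equations in Lebesgue and Morrey spaces*, arXiv:1806.03003.
- [CL] A. Cheskidov, X. Luo, *Stationary and discontinuous weak solutions of the Navier–Stokes equations*, preprint (2019).
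- [D] J.-M. Delort, *Existence de nappes de tourbillon en dimension deux*, J. Amer. Math. Soc. 4 (1991).
- [DS] C. De Lellis, L. Székelyhidi Jr., *The Euler equations as a differential inclusion*, Ann. of Math. 170 (2009).
- [FR] J. Frehse, M. Růžička, *On the regularity of the stationary Navier–Stokes equations*, Ann. Scuola Norm. Sup. Pisa 21 (1994).
- [G] G. P. Galdi, *An Introduction to the Mathematical Theory of the Navier–Stokes Equations*, 2nd ed., Springer, 2011.
- [J] O. Jarrín, *Descriptions déterministes de la turbulence dans les équations de Navier-Stokes*, thesis, arXiv:1806.10430.
- [KK] H. Kim, H. Kozono, *A removable isolated singularity theorem for the stationary Navier–Stokes equations*, J. Differential Equations 220 (2006).
- [Le] J. Lee, *Pointwise decay and Liouville-type theorems for the stationary Navier–Stokes equations in $\mathbb R^3$*, arXiv:2612.40450.
- [Ler] N. Lerner, *Wiener algebras methods for Liouville theorems on the stationary Navier–Stokes system*, arXiv:2601.13916.
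- [LNX] M. C. Lopes Filho, H. J. Nussenzveig Lopes, Z. Xin, *Existence of vortex sheets with reflection symmetry in two space dimensions*, Arch. Ration. Mech. Anal. 158 (2001).
- [Lu] X. Luo, *Stationary solutions and nonuniqueness of weak solutions for the Navier–Stokes equations in high dimensions*, Arch. Ration. Mech. Anal. 233 (2019).
- [S] W. Schneider, *Decay of momentum flux in submerged jets*, J. Fluid Mech. 154 (1985).
- [W] W. Wu, *Beyond the $L^{9/5}$ vorticity criterion in the stationary Navier–Stokes Liouville problem*, arXiv:2608.22471.
- [Z] Z. Zhang, *Liouville criteria at the vorticity exponent $15/8$ for the stationary Navier–Stokes equations in $\mathbb R^3$*, arXiv:2612.41376.
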